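\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pp}{{\mathbb P}}
\newcommand{\Zz}{{\mathbb Z}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Qq}{{\mathbb Q}}
\newcommand{\Rr}{{\mathbb R}}
\newcommand{\PV}{{\mathcal V}}
\newcommand{\PS}{{\mathcal X}}
\newcommand{\SV}{{\mathcal S}}
\newcommand{\II}{{\mathcal I}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\defterm}[1]{{\it #1\/}}
\newcommand{\sm}{\setminus}
\newcommand{\x}{\times}

\begin{document}

\title{Universality for the homology of graph picture varieties}
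\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The picture variety $\PV^d(G)$ is the closure of the space of straight-line
drawings of a graph $G$ on distinct points of complex projective $d$-space.
Martin raised the problem of describing its Betti numbers, and suggested that
its homology is always free abelian and concentrated in even degrees. We prove
that this homology is as complicated as that of an arbitrary variety. For each
quasi-projective variety $X$ over $\Qq$ there is a graph $G$ such that, for all
$d\geq2$, the integral compactly supported cohomology of $X$ is a direct summand
of the cohomology of $\PV^d(G)$, up to a shift in degree. The inclusion respects
mixed Hodge structures up to a Tate twist. In particular, every finitely
generated abelian group is a direct summand of an odd homology group of a
picture variety. Odd homology already occurs for $K_4$ in the plane.
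\end{abstract}

\maketitle

\section{Introduction} \label{intro-section}

Many varieties that parameterize configurations of linear spaces, such as flag
and Schubert varieties, have homology that can be computed by combinatorial
rules. This paper concerns a family of configuration varieties indexed by
graphs, for which the same was expected. We show that the homology of these
varieties contains that of every quasi-projective variety over $\Qq$.

Let $G=(V,E)$ be a simple graph and $d\geq2$. A \defterm{picture} of $G$ assigns
a point of $\Pp^d=\Pp^d_\Cc$ to each vertex and a line to each edge, so that the
line of an edge passes through the points of its two ends. The pictures form the
\defterm{picture space} $\PS^d(G)$, which is usually reducible. The
\defterm{picture variety} $\PV^d(G)$ is the closure of the set of pictures whose
points are distinct. Both were introduced by Martin \cite{M1,M2}, together with
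the \defterm{slope variety}, which records only the directions of the lines.
Their equations, components and finite-field points have been studied further in
\cite{M3,EM,Enk}.

Martin \cite{M2} proved that the integral homology of $\PS^d(G)$ is free abelian,
vanishes in odd degrees, and is determined by the Tutte polynomial of $G$. This
also describes $\PV^d(G)$ whenever the two spaces coincide. For $d=2$, that
happens exactly when $G$ is independent in the planar rigidity matroid
\cite[Theorem~4.5]{M1}. For other graphs, Martin posed the problem of
interpreting the Poincar\'e series of $\PV^d(G)$ combinatorially, and recorded
the expectation that the homology is again free and even \cite[\S5]{M2}. Our main
result refutes this expectation in every dimension.

\begin{theorem} \label{main-thm}
Let $X$ be a quasi-projective variety over $\Qq$, possibly singular or reducible.
There are a simple graph $G$ and integers $k,r\geq0$, with $k$ even, such that
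for all $d\geq2$ and all $i$ there is a homomorphism
$$\iota:\ H^i_c(X(\Cc);\Zz)\longrightarrow H^{i+k}(\PV^d(G);\Zz)$$
with the following properties:
\begin{enumerate}
\item $\iota$ is an isomorphism onto a direct summand;
\item $\iota$ is a morphism of mixed Hodge structures, once its source is given
the Tate twist $(-r)$; and
\item both statements remain true after restriction from $\PV^d(G)$ to the slope
variety of $G$ in dimension $d$.
\end{enumerate}
\end{theorem}

For projective $X$, the source of $\iota$ is ordinary cohomology. Thus the Hodge
structure of every smooth projective variety over $\Qq$ occurs in a picture
variety. Taking for $X$ a union of coordinate subspaces gives a purely
topological statement.

\begin{corollary} \label{complex-cor}
For every finite simplicial complex $\Delta$ there are a simple graph $G$ and an
odd integer $c$ such that $\tilde H_i(\Delta;\Zz)$ is isomorphic to a direct
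summand of $H_{i+c}(\PV^d(G);\Zz)$ for all $i$ and all $d\geq2$. In particular,
every finitely generated abelian group is a direct summand of an odd homology
group of a picture variety.
\end{corollary}

The graph in these statements does not depend on $d$. When $d+1\geq|V|$, the
variety $\PV^d(G)$ is the closure of the $\mathrm{GL}_{d+1}$-orbit of a tuple of
coordinate points and lines. It is one of Magyar's configuration varieties
\cite{Mag}, for a diagram with at most two squares in each column. So
Theorem~\ref{main-thm} applies to that family as well.

The closest precedent is the disproof by Belkale and Brosnan \cite{BB} of
Kontsevich's conjecture on the hypersurfaces defined by Kirchhoff polynomials.
They showed that the point-counting functions of those hypersurfaces generate the
point-counting functions of all schemes of finite type over $\Zz$, after a
localization. Like them, we use the encoding of equations by point configurations
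that underlies Mn\"ev's universality theorem \cite{Mnev,LV}. We also borrow their
idea of testing the rank of a set of vertices by attaching many new vertices
to it. Their argument takes linear combinations over many graphs, and point
counts do not detect torsion. We need instead to split the integral cohomology of
one singular projective variety, without computing that cohomology.

Section~\ref{prelim-section} collects the facts we need about slope varieties
and cohomology with supports. In Section~\ref{config-section} we encode $X$ by a
space of planar point configurations, defined by requiring some triples to be
collinear and others not to be.

The next two sections contain the new constructions. In
Section~\ref{triangle-section} we show that attaching many new vertices to a
triangle isolates the cohomology of the open set where the triangle is
nondegenerate. The degenerate triangles contribute only in higher degrees. In
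Section~\ref{collinear-section} we show that attaching one vertex to four others
isolates the closed set where those four are collinear.

Section~\ref{main-proof-section} combines these steps. In
Section~\ref{k4-section} we show by a direct calculation that $\PV^2(K_4)$ has
odd homology, which corrects an example in \cite[\S5]{M2}.

\section{Graphs and their Picture Varieties} \label{prelim-section}

All graphs are finite and simple. Varieties are reduced and quasi-projective but
need not be irreducible, and we identify them with their complex points.
Cohomology has integer coefficients unless we say otherwise.

\subsection{Slope varieties}

Let $W$ be a complex vector space of dimension at least $2$. A \defterm{slope
picture} of $G=(V,E)$ in $W$ is a tuple $\ell\in\Pp(W)^E$ of directions, that is,
of one-dimensional subspaces. A map $p:V\to W$ that separates the two ends of
each edge determines a slope picture. The \defterm{slope variety} $\SV(G;W)$ is
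the closure of the set of slope pictures of injective maps. It is irreducible,
and by continuity it contains the slope picture of any map separating the ends of
each edge. We write $\SV(G)=\SV(G;\Cc^2)$.

For a subgraph $H$ of $G$, define the vector space of \defterm{solutions}
$$K_H(\ell)=\{p:V(H)\to W\ \mid\ p(u)-p(w)\in\ell_{uw}
\text{ for all }uw\in E(H)\}\,/\,W,$$
where $W$ acts by translation. The nonvanishing of $K_H(\ell)$ is a closed
condition, so
\begin{equation} \label{nonzero}
K_H(\ell)\neq0\qquad\text{if }\ell\in\SV(G;W)\text{ and }|V(H)|\geq2.
\end{equation}

If all points of a picture in $\PV^d(G)$ lie in an affine chart $W$, then the
directions of its lines form a point of $\SV(G;W)$. Conversely, shrinking a
configuration towards a point does not change its directions. Hence the closed
subvariety $\II^d(G)\subset\PV^d(G)$ on which all points coincide is a bundle
over $\Pp^d$, whose fiber over $x$ is $\SV(G;T_x\Pp^d)$. We fix a point $x_0$ and
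a plane $\Cc^2\subset T_{x_0}\Pp^d$, and so obtain closed embeddings
\begin{equation} \label{embeddings}
\SV(G)\ \subset\ \SV(G;T_{x_0}\Pp^d)\ \subset\ \II^d(G)\ \subset\ \PV^d(G).
\end{equation}

\begin{defn}
A nonempty set $\TT$ of triangles of $G$ is \defterm{linked} if any two of its
members are joined by a chain in $\TT$ in which consecutive triangles share an
edge. A slope picture is \defterm{$\TT$-regular} if the three edges of each
triangle in $\TT$ have distinct directions.
\end{defn}

\begin{lemma} \label{shape-lemma}
Let $\TT$ be a linked set of triangles with union $H$, and let
$\ell\in\SV(G;W)$ be $\TT$-regular.
\begin{enumerate}
\item The space $K_H(\ell)$ is spanned by one nonzero solution $p$, and no
triangle of $\TT$ is collinear under $p$.
\item Let $H+v\subset G$ consist of $H$ and a further vertex $v$ joined to a
nonempty set $A\subset V(H)$. Then $K_{H+v}(\ell)$ is one-dimensional, unless the
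edges from $v$ to $A$ all have the same direction and $p(A)$ lies on a line with
that direction.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a solution sends two vertices of a triangle in $\TT$ to the same
point. The third vertex lies on two distinct lines through that point, so the
solution is constant on the triangle. Since $\TT$ is linked, it is constant on
$H$. Therefore $p\mapsto p(u)-p(w)$ embeds $K_H(\ell)$ in $\ell_{uw}$ for every
edge $uw$ of $H$. Three distinct points joined in distinct directions are not
collinear, so (1) follows from \eqref{nonzero}.

The kernel of $K_{H+v}(\ell)\to K_H(\ell)$ is the intersection of the directions
at $v$. If $\dim K_{H+v}(\ell)\geq2$, then this kernel is a line and the map is
onto. So the directions at $v$ agree and $p$ extends to $v$, which is the stated
exception. Together with \eqref{nonzero}, this proves (2).
\end{proof}

\subsection{Cohomology with supports}

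Let $Z$ be a closed subspace of a locally compact space $Y$. A class $\theta$ in
$H^j_Z(Y)=H^j(Y,Y\sm Z)$ is a morphism $\Zz_Z\to\Zz_Y[j]$ in the derived category
of sheaves on $Y$. It therefore induces maps
$$\theta_!:\ H^i_c(Z)\longrightarrow H^{i+j}_c(Y).$$
If $f:Y'\to Y$ is proper, then
\begin{equation} \label{naturality}
f^*\circ\theta_!=(f^*\theta)_!\circ f^*.
\end{equation}
If $Z=Y$, then $\theta_!$ is cup product with $\theta$. If $Y=Z\x\Rr^j$ and
$\theta$ restricts to a generator on each copy of $\Rr^j$, then $\theta_!$ is the
Thom isomorphism. The product of classes supported on $Z$ and $Z'$ is supported
on $Z\cap Z'$.

For algebraic varieties, all these groups carry mixed Hodge structures. Proper
pullback, extension by zero from an open subvariety, connecting homomorphisms,
cup and cross products, and the pairing $(\xi,\theta)\mapsto\theta_!\xi$ are all
compatible with them \cite{PS,Saito}. We say that a map \defterm{has twist $r$}
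if it becomes a morphism of mixed Hodge structures when its source is twisted by
$(-r)$.

We use two kinds of supported classes. The first is the class $[D]\in H^2_D(Y)$
of an effective Cartier divisor, whose restriction to $D$ is $c_1(\OO(D))$. The
second is the coboundary $\delta c_1(\Lambda)\in H^3_Z(Y)$, where $\Lambda$ is an
algebraic line bundle on $Y\sm Z$. Both have Hodge type $(1,1)$. So if $\theta$
is a product of $r$ such classes, then $\theta_!$ has twist $r$.

\section{Point Configurations} \label{config-section}

We need a version of Mn\"ev's theorem that controls cohomology. We arrange that
each step of the encoding has the following form.

\begin{defn}
A \defterm{punctured line} over a variety $Y$ is a variety
$$Y'=\{(y,t)\in Y\x\Cc\mid g(y,t)\neq0\},$$
where $g\in\OO(Y)[t]$ is divisible by $t$ and has invertible leading coefficient.
\end{defn}

\begin{lemma} \label{puncture-lemma}
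If $Y'$ is a punctured line over $Y$, then there are split injections
$H^i_c(Y)\to H^{i+1}_c(Y')$ of twist $0$.
\end{lemma}

\begin{proof}
The set $Z=\{g=0\}$ is finite over $Y$ and contains $Y\x\{0\}$. Consider
$$H^i_c(Y)\longrightarrow H^i_c(Z)\overset{\delta}{\longrightarrow}
H^{i+1}_c(Y')\longrightarrow H^{i+1}_c(Y\x\Cc^*),$$
where the first map is pullback and the last is extension by zero. By naturality,
the composite is the connecting homomorphism of $Y\x\{0\}\subset Y\x\Cc$. This is
the cross product with a generator of $H^1_c(\Cc^*)$, which is split injective by
the K\"unneth formula. So the composite of the first two maps is split injective.
\end{proof}

Now let $X\subset\Cc^n$ be an affine variety defined by polynomials $f_j$ with
integer coefficients. Introduce a variable $t$, and put
$$u_0=1,\qquad u_i=x_i+t\quad(1\leq i\leq n),\qquad u_{n+1}=t.$$
Write $f_j(u_1-u_{n+1},\dots,u_n-u_{n+1})=f_j^+-f_j^-$, where the $f_j^\pm$ are
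nonzero polynomials in $u_1,\dots,u_{n+1}$ with nonnegative integer coefficients.
Extend the list to $u_0,\dots,u_\nu$ so that it includes every $f_j^\pm$ and each
new member is a sum or a product of two earlier ones.

As a polynomial in $t$, each $u_i$ has a positive integer as its leading
coefficient. Hence
$$X_1=\{(x,t)\in X\x\Cc\mid u_0u_1\cdots u_\nu\neq0\}$$
is a punctured line over $X$. The functions $u_i$ identify $X_1$ with the
subvariety of $(\Cc^*)^{\nu+1}$ defined by $u_0=1$ and by a list of equations of
the forms
$$u_iu_j=u_l\qquad\text{and}\qquad u_i+u_j=u_l.$$
Here an equation $u_i=u_l$ is written as $u_iu_0=u_l$. We add to the list the
redundant equations $u_iu_0=u_i$ and $u_0u_i=u_i$ for all $i$.

We encode these equations by von Staudt constructions on the sides of a triangle,
as in Dowling's geometries \cite{Dow}. Take labels $o_1,o_2,o_3$, labels
$\alpha_i,\beta_i,\gamma_i$ for $0\leq i\leq\nu$, and a label $\omega_\sigma$ for
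each additive equation $\sigma$. Form the following \defterm{triples}:
\begin{itemize}
\item[(T1)] $\{o_1,o_2,\alpha_i\}$, $\{o_2,o_3,\beta_i\}$ and
$\{o_1,o_3,\gamma_i\}$, for every $i$;
\item[(T2)] $\{\alpha_i,\beta_j,\gamma_l\}$, for each equation $u_iu_j=u_l$;
\item[(T3)] $\{\alpha_i,o_3,\omega_\sigma\}$, $\{\gamma_j,o_2,\omega_\sigma\}$
and $\{\alpha_l,\gamma_l,\omega_\sigma\}$, for each equation $\sigma$ of the form
$u_i+u_j=u_l$.
\end{itemize}
Let $m$ be the number of triples. Each triple $L$ has a \defterm{pole} $s_L$. In
case (T1) the pole is whichever of $o_1,o_2,o_3$ is missing from $L$, and in the
other cases it is $o_1$. Finally, take one more label $y_L$ for each triple, and
put $L^+=L\cup\{y_L\}$.

\begin{defn}
A \defterm{realization} is a map $p$ from the set of labels to an affine space
such that, for every triple $L$, the set $p(L^+)$ consists of four distinct
points on a line that misses $p(s_L)$. Let $R$ be the variety of realizations in
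$\Cc^2$ that send $o_1,o_2,o_3$ to $(0,0),(1,0),(0,1)$.
\end{defn}

In any realization, $o_1,o_2,o_3$ span a plane. By (T1) and (T3), this plane
contains all the other points.

\begin{proposition} \label{config-prop}
There are split injections $H^i_c(X)\to H^{i+m+3}_c(R)$ of twist $0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{puncture-lemma}, it is enough to obtain $R$ from $X_1$ by a tower
of $m+2$ punctured lines. At first we ignore the labels $y_L$.

A realization in $\Cc^2$ determines unique homogeneous coordinates
$[z_1:z_2:z_3]$ on $\Pp^2\supset\Cc^2$ in which $o_1,o_2,o_3$ are the coordinate
points, $\alpha_0=[1:-1:0]$ and $\beta_0=[0:1:-1]$. The conditions for (T1) say
exactly that
$$\alpha_i=[1:-u_i:0],\qquad\beta_i=[0:1:-u_i'],\qquad\gamma_i=[1:0:-u_i'']$$
for some nonzero $u_i,u_i',u_i''$. The points $\alpha_i,\beta_j,\gamma_l$ are
collinear if and only if $u_iu_j'=u_l''$. So the redundant equations force
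$u_i=u_i'=u_i''$, and then (T2) expresses the multiplicative equations.

The first two triples in (T3) force $\omega_\sigma=[1:-u_i:-u_j]$. This point
lies on the line $u_lz_1+z_2+z_3=0$ through $\alpha_l$ and $\gamma_l$ if and only
if $u_i+u_j=u_l$. Since every $u_i$ is nonzero, each triple in (T2) and (T3)
automatically consists of distinct points, on a line that misses $o_1$.

Thus a realization amounts to a point of $X_1$ together with a line at infinity
$z_1+\xi z_2+\zeta z_3=0$ that avoids all the points. The conditions on the line
are
$$\xi\prod_i(1-u_i\xi)\neq0,\qquad
\zeta\prod_i(1-u_i\zeta)(\xi-u_i\zeta)\prod_\sigma(1-u_i\xi-u_j\zeta)\neq0.$$
Choosing $\xi$ and then $\zeta$ gives two punctured lines.

For a triple $L=\{a,b,c\}$, let $z$ be the affine coordinate on its line for
which $a,b,c$ lie at $0,1,z_c$. The point $y_L$ is subject only to
$z(z-1)(z-z_c)\neq0$. This gives the remaining $m$ punctured lines.
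\end{proof}

\section{Nondegenerate Triangles} \label{triangle-section}

In this section, $G_0$ is any graph with a linked set of triangles $\TT$ such
that every edge of $G_0$ has an end in some triangle of $\TT$. Let
$$S^\circ\subset\SV(G_0)\qquad\text{and}\qquad I^\circ\subset\II^d(G_0)$$
be the open subsets of $\TT$-regular slope pictures. By \eqref{embeddings},
$S^\circ$ is a closed subvariety of $I^\circ$.

Put $N=2|E(G_0)|+1$ and $M=N|\TT|$. Let $G$ be obtained from $G_0$ by adding, for
each $T\in\TT$, a set of $N$ new vertices, each adjacent to exactly the three
vertices of $T$. We call these $M$ vertices \defterm{apexes}.

\begin{proposition} \label{triangle-prop}
For every $i$ there are homomorphisms
$$H^i_c(I^\circ)\overset{\phi}{\longrightarrow}H^{i+2M}(\PV^d(G))
\overset{\psi}{\longrightarrow}H^i_c(S^\circ)$$
whose composite is the restriction map. The map $\phi$ has twist $M$, and $\psi$
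factors through restriction to $\SV(G)$.
\end{proposition}

\subsection{One apex in the plane}

Consider points $p=(p_a,p_b,p_c)$ of $\Cc^2$, not all equal. Up to translation
and scaling, such triples form a space $\Pp^3$. Put $F=(\Pp^1)^3$. Let
$Q_p\subset F$ be the set of directions $(\ell_a,\ell_b,\ell_c)$ such that the
lines through $p_a,p_b,p_c$ in these directions have a common point in $\Pp^2$.
Writing $[\ ,\ ]$ for the determinant, $Q_p$ is the zero set of the nonzero
trilinear form
\begin{equation} \label{trilinear}
[p_a,\ell_a][\ell_b,\ell_c]+[p_b,\ell_b][\ell_c,\ell_a]
+[p_c,\ell_c][\ell_a,\ell_b].
\end{equation}
So the surfaces $Q_p$ form a flat family over $\Pp^3$. Put $O_p=F\sm Q_p$.

If $p$ is not collinear, the common point is unique, and $Q_p$ is the blowup of
$\Pp^2$ at $p_a,p_b,p_c$. In that case, let $h\in H^2(Q_p)$ be the pullback of
the class of a line.

\begin{lemma} \label{fiber-lemma}
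The groups $H^j_c(O_p)$ are free abelian, and they vanish for $j\leq2$.
\begin{enumerate}
\item If $p$ is not collinear, then $H^3_c(O_p)\cong\Zz$ is generated by
$\delta h$.
\item If $p$ is collinear, then $H^3_c(O_p)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Relabel so that $p_b\neq p_c$. Let $Z\subset\Pp^1\x\Pp^1$ be the set of
$(\ell_b,\ell_c)$ for which \eqref{trilinear} vanishes identically in $\ell_a$.
Then $O_p$ is an affine line bundle over the complement of $Z$, so
$$H^j_c(O_p)\cong H^{j-2}(\Pp^1\x\Pp^1,Z).$$
A pair lies in $Z$ exactly when the two lines coincide or both pass through
$p_a$. Thus $Z$ consists of two points if $p$ is not collinear. It is one point
if $p$ consists of three distinct collinear points, and it is a ruling $\Pp^1$ if
$p_a\in\{p_b,p_c\}$. This gives everything except the generator in (1).

In that case, $H^3_c(O_p)$ is the cokernel of $H^2(F)\to H^2(Q_p)$. The group
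$H^2(Q_p)$ has a basis $h,E_a,E_b,E_c$, where the last three are the exceptional
classes. The image of $H^2(F)$ is spanned by $h-E_a$, $h-E_b$ and $h-E_c$. So $h$
generates the cokernel.
\end{proof}

\subsection{Proof of Proposition~\ref{triangle-prop}}

\emph{Step 1: the map $\phi$.}
Let $\NN\subset\PV^d(G)$ be the open set on which each triangle of $\TT$ has
three distinct lines. For an apex $v$ over $T$, let $D_v\subset\NN$ be the
subscheme on which the four points of $T+v$ coincide.

We claim that $D_v$ is a Cartier divisor. Near a point of $D_v$, choose an affine
chart containing all points of the picture. The three lines of $T$ then have
distinct directions. By Lemma~\ref{shape-lemma}, the spaces $K_{T+v}(\ell)$ are
one-dimensional, so they form a line bundle $\Lambda_v$. The positions of the
four points, modulo translation, give a section of $\Lambda_v$ with zero scheme
$D_v$. Since $\NN$ is irreducible and the section is not zero, the claim follows.
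Moreover, $\OO(D_v)\cong\Lambda_v$ on this neighborhood.

Put $D=\bigcap_vD_v$ and $\kappa=\prod_v[D_v]\in H^{2M}_D(\NN)$. In a picture in
$D$, all vertices of all triangles of $\TT$ lie at one point $x$, so every line
of $G_0$ passes through $x$. Recording $x$ and these lines defines a morphism
$\rho:D\to I^\circ$. It is proper. Indeed, the same recipe maps the compact locus
of $\PV^d(G)$ where the apexes and triangle vertices all coincide to
$\II^d(G_0)$, and $D$ is the preimage of $I^\circ$. Define $\phi$ to be the
composite
$$H^i_c(I^\circ)\overset{\rho^*}{\longrightarrow}H^i_c(D)
\overset{\kappa_!}{\longrightarrow}H^{i+2M}_c(\NN)
\longrightarrow H^{i+2M}(\PV^d(G)).$$
It has twist $M$.

\smallskip
\emph{Step 2: a compact family mapping to $\SV(G)$.}
A point of $S^\circ$ determines a noncollinear shape $p_T\in\Pp^3$ for every
$T\in\TT$. Let $B$ be the closure of the graph of this map in
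$\SV(G_0)\x(\Pp^3)^\TT$. At every point of $B$, the shape $p_T$ is a solution for
the directions on $T$. If $p_T$ is not collinear, those directions are distinct.
Hence $S^\circ$ is identified with the open subset of $B$ on which no $p_T$ is
collinear.

For an apex $v$ over $T$, write $p_v=p_T$. Let $Q$ and $O$ be the subvarieties of
$B\x F^M$ whose fibers over $B$ are
$$\prod_vQ_{p_v}\qquad\text{and}\qquad\prod_vO_{p_v}.$$
Write $Q^\circ$ and $O^\circ$ for their parts over $S^\circ$. A point of $Q$
assigns a direction to every edge of $G$. We claim that this slope picture lies
in $\SV(G)$.

Suppose first that the point of $B$ comes from an injective map
$V(G_0)\to\Cc^2$ with no collinear triangle. The slope pictures of its injective
extensions to $V(G)$ are dense in the fiber of $Q$, so the claim holds on this
fiber. Such points are dense in $B$. The map $Q\to B$ comes from a fiber product
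of flat families, so it is open, and the union of these fibers is dense in $Q$.
This proves the claim. We obtain a morphism
$$f:\ Q\longrightarrow\SV(G)\subset\PV^d(G),\qquad
f^{-1}(\NN)=f^{-1}(D)=Q^\circ.$$

The group $\PGL_2$ acts simply transitively on triples of distinct directions.
It therefore trivializes our families over $S^\circ$:
$$Q^\circ\cong S^\circ\x Q_0^M,\qquad O^\circ\cong S^\circ\x O_0^M,$$
where $Q_0=Q_p$ and $O_0=O_p$ for a fixed noncollinear $p$.

On $Q_0$, a solution for $T+v$ is a pair $(\mu p,w)$ with $\mu\in\Cc$ and
$w\in\Cc^2$, and $[\mu:w]$ is the common point of the three lines. So $\Lambda_v$
restricts on $Q_0$ to the pullback of $\OO_{\Pp^2}(-1)$. Since $H^1(Q_0)=0$, we
have $c_1(\Lambda_v)=b_v-h_v$ on $Q^\circ$, where $b_v\in H^2(S^\circ)$ and $h_v$
is the class $h$ on the factor indexed by $v$. By \eqref{naturality}, for
$\xi\in H^i_c(I^\circ)$ the class $f^*\phi(\xi)$ is the extension by zero of
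\begin{equation} \label{restricted-class}
\xi|_{S^\circ}\cdot\prod_v(b_v-h_v)\ \in\ H^{i+2M}_c(Q^\circ).
\end{equation}

\smallskip
\emph{Step 3: the map $\psi$.}
If $i\geq N$, then $H^i_c(S^\circ)=0$, because $\dim S^\circ\leq|E(G_0)|$. We
then take $\psi=0$. So assume that $i<N$.

Order the apexes. For $0\leq j\leq M$, let $Y_j\subset B\x F^M$ be defined by
requiring the first $j$ coordinates to lie in $O_{p_v}$ and the others in
$Q_{p_v}$. Then $Y_0=Q$ and $Y_M=O$, and $Y_{j-1}$ is closed in $Y_{j-1}\cup Y_j$
with complement $Y_j$. Composing the $M$ connecting homomorphisms gives
$$\partial:\ H^{i+2M}(Q)\longrightarrow H^{i+3M}_c(O).$$
This commutes, up to sign, with extension by zero from the parts over $S^\circ$.
Over $S^\circ$ it is, up to sign, the map $\delta:H^*(Q_0)\to H^{*+1}_c(O_0)$ in
each factor. Since $\delta(1)=0$, the class $\partial f^*\phi(\xi)$ is the
extension by zero of
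\begin{equation} \label{final-class}
\pm\,\xi|_{S^\circ}\x\delta h\x\dots\x\delta h\ \in\ H^{i+3M}_c(O^\circ).
\end{equation}

Now we use the multiplicity $N$. At a point of $B\sm S^\circ$ some $p_T$ is
collinear, and it occurs for $N$ different apexes. By Lemma~\ref{fiber-lemma} and
the K\"unneth formula, the fiber of $O$ at this point has no compactly supported
cohomology in degrees below $3M+N$. By the Leray spectral sequence, the same is
true of $O\sm O^\circ$. Since $i<N$, extension by zero is an isomorphism
$$H^{i+3M}_c(O^\circ)\ \overset{\sim}{\longrightarrow}\ H^{i+3M}_c(O).$$
Let $\psi$ be $\partial f^*$, followed by the inverse of this isomorphism and
then by the K\"unneth projection to
$$H^i_c(S^\circ)\otimes H^3_c(O_0)^{\otimes M}\cong H^i_c(S^\circ).$$
By \eqref{final-class} and Lemma~\ref{fiber-lemma}(1), we can choose the sign so
that $\psi\phi(\xi)=\xi|_{S^\circ}$. Since $f$ has image in $\SV(G)$, the map
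$\psi$ factors through $\SV(G)$. \qed

\section{Collinear Points} \label{collinear-section}

We now build $G_0$ from the configuration of Section~\ref{config-section}. Let
$\TT$ consist of the triangles $\{s_L,u,w\}$, where $L$ is a triple and $u,w$ are
distinct elements of $L^+$. Let $H$ be the union of these triangles. Form $G_0$
from $H$ by adding, for each triple $L$, a vertex $v_L$ adjacent to the four
elements of $L^+$.

The set $\TT$ is linked. Indeed, the six triangles belonging to one triple are
linked to each other. For a triple of type (T1), they include $\{o_1,o_2,o_3\}$.
For any other triple, one of them contains an edge $o_1\alpha_i$ or
$o_1\gamma_i$, and this edge also lies in a triangle belonging to a triple of
type (T1). Every edge of $G_0$ has an end in $H$. So
Section~\ref{triangle-section} applies, and we keep its notation $S^\circ$ and
$I^\circ$.

\begin{proposition} \label{collinear-prop}
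For every $i$ there is a homomorphism $H^i_c(R)\to H^{i+3m+3}_c(I^\circ)$ of
twist $m+1$ whose composite with restriction to $S^\circ$ is split injective.
\end{proposition}

\begin{proof}
\emph{Step 1: the collinear locus.}
The set $L^+\cup\{v_L\}$ spans a complete subgraph of $G_0$. Let
$C_L\subset I^\circ$ be the closed set on which its ten edges have the same
direction, and put $C=\bigcap_LC_L$.

Let $\UU$ be the bundle over $\Pp^d$ whose fiber over $x$ is the set of injective
linear maps $g:\Cc^2\to T_x\Pp^d$, taken up to scalars. Given $g\in\UU$ and
$p\in R$, put each $v_L$ anywhere on the line of $L$ away from the points of
$L^+$, and apply $g$. The resulting slope picture is a point of $C$.

Conversely, by Lemma~\ref{shape-lemma}(1), a point of $C$ determines a solution
on $H$ up to translation and scaling, and this solution depends algebraically on
the point. It is a realization, so it lies in the plane of $o_1,o_2,o_3$. Hence
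$$C\cong\UU\x R,\qquad C':=C\cap S^\circ\cong\PGL_2\x R.$$

The variety $\PGL_2$ is the complement of a smooth quadric in $\Pp^3$. So
$H^j_c(\PGL_2)=0$ for $j\leq2$, and $H^3_c(\PGL_2)=\Zz(-1)$. Sending $g$ to its
image makes $\UU$ a $\PGL_2$-bundle over the Grassmann bundle of planes in
$T\Pp^d$, which is compact, connected and simply connected. By the Leray spectral
sequence, restriction $H^3_c(\UU)\to H^3_c(\PGL_2)$ is an isomorphism. Cross
product with a generator $\eta$ therefore gives a map
\begin{equation} \label{eta-map}
H^i_c(R)\longrightarrow H^{i+3}_c(C)
\end{equation}
of twist $1$. Its composite with restriction to $C'$ is split injective, because
$\PGL_2$ is homeomorphic to $\mathrm{SO}(3)\x\Rr^3$ and we may restrict further
to $\{1\}\x\Rr^3\x R$.

\smallskip
\emph{Step 2: a class supported on $C$.}
By Lemma~\ref{shape-lemma}, the spaces $K_{H+v_L}(\ell)$ form a line bundle
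$\Lambda_L$ on $I^\circ\sm C_L$. Put
$$\theta_L=\delta c_1(\Lambda_L)\in H^3_{C_L}(I^\circ),\qquad
\theta=\prod_L\theta_L\in H^{3m}_C(I^\circ).$$
The required homomorphism is \eqref{eta-map} followed by $\theta_!$, and it has
twist $m+1$. By \eqref{naturality} and Step~1, it remains to show that
$$(\theta|_{S^\circ})_!:\ H^{j}_c(C')\longrightarrow H^{j+3m}_c(S^\circ)$$
is split injective for all $j$. We do this by constructing a proper continuous
map
$$\Phi:\ C'\x(\Rr^3)^m\longrightarrow S^\circ,$$
equal to the inclusion on $C'\x\{0\}$, that pulls $\theta$ back to a Thom class.

\smallskip
\emph{Step 3: the map $\Phi$.}
Regard $\Rr^3$ as the cone on $\Pp^1$, with coordinates $\lambda\geq0$ and
$z\in\Cc\cup\{\infty\}$. There is one pair $(\lambda_L,z_L)$ for each triple. We
describe $\Phi$ at $(1,p)\in\PGL_2\x R$, and extend it equivariantly under
$\PGL_2$.

Fix a triple $L=\{a,b,c\}$. We drop the subscript $L$ and identify labels with
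their positions under $p$. Parameterize the line of $L$ by $w(z)=a+z(b-a)$, so
that $a,b,c,y$ lie at $z=0,1,z_c,z_y$. Choose once and for all a continuous
function $\chi_0$ from $[0,\infty]$ to $[0,1]$ that equals $1$ on $[0,1/3]$ and
$0$ on $[2/3,\infty]$. Put
$$\chi(z)=\chi_0\bigl(|z-z_y|/\epsilon\bigr),\qquad
\epsilon=\min\{|z_y|,\,|z_y-1|,\,|z_y-z_c|\}.$$
Move $y$ away from the pole $s$, and place $v$, by the formulas
$$y^\lambda=s+(1+\lambda)(y-s),\qquad
v(z)=s+\bigl(1+\lambda\chi(z)\bigr)\bigl(w(z)-s\bigr).$$
Thus $v(z)$ traces the line of $L$, with a bump that passes through $y^\lambda$.
Do this for all triples at once, and let $\Phi$ be the resulting slope picture of
$G_0$. The direction from $s$ to $y$ has not changed, so the triangles of $\TT$
remain noncollinear.

If $z\notin\{0,1,z_c,z_y,\infty\}$, then $v(z)$ differs from each of
$a,b,c,y^\lambda$, as one sees by looking from $s$. So the four directions at $v$
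are defined. They extend continuously to the five remaining values of $z$,
jointly in all the parameters:
\begin{itemize}
\item Near $z=0$, $1$ or $z_c$, the point $v(z)$ lies on the line of $L$. The
edge that shrinks to zero has the direction of that line.
\item Near $z=z_y$, the edge from $v(z)$ to $y^\lambda$ is parallel to that line.
\item As $z\to\infty$, all four directions tend to the direction of that line.
\end{itemize}
When $\lambda=0$, all four directions equal that of the line, whatever $z$ is.
Hence $\Phi$ is well defined and continuous on $C'\x(\Rr^3)^m$. It takes values
in $S^\circ$, since $\SV(G_0)$ is closed, and it is the inclusion on $C'\x\{0\}$.

To see that $\Phi$ is proper, suppose that a sequence of its values converges in
$S^\circ$. By Lemma~\ref{shape-lemma}(1), the elements of $\PGL_2$ converge, and
so do the moved configurations of $H$. In the limit, no triangle of $\TT$ is
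collinear. The number $1+\lambda$ is the value at $y^\lambda$ of the affine
function that is $0$ at $s$ and $1$ on the line of $L$. So each $\lambda_L$
converges, and then the realizations $p$ converge in $R$. The coordinates $z_L$
lie in a compact space. Therefore $\Phi$ is proper.

\smallskip
\emph{Step 4: the Thom class.}
If $\lambda_L>0$, then $L^+$ is no longer collinear. So
$\Phi^{-1}(C_L)=\{\lambda_L=0\}$. Fix $\lambda_L>0$ and all parameters other than
$z_L$. On the resulting sphere, $\Lambda_L$ is the pullback of $\OO(-1)$ under
the map $z\mapsto v(z)$ from $\Pp^1$ to $\Pp^2$, for the same reason as in
Step~2 of the proof of Proposition~\ref{triangle-prop}. Letting $\lambda_L$ tend
to $0$ deforms this map to the inclusion of a line. So $c_1(\Lambda_L)$ generates
the second cohomology of the sphere.

Consequently $\Phi^*\theta_L$ restricts to a generator of
$H^3(\Rr^3,\Rr^3\sm\{0\})$ on each copy of the factor indexed by $L$, and
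$\Phi^*\theta$ is a Thom class. By \eqref{naturality}, the composite
$\Phi^*\circ(\theta|_{S^\circ})_!$ is an isomorphism. This completes the proof.
\end{proof}

\section{Proof of the Main Theorem} \label{main-proof-section}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
By Jouanolou's lemma \cite[Lemme~1.5]{Jou}, there is an affine variety $X'$ over
$\Qq$ that is a Zariski locally trivial bundle of affine spaces over $X$, say of
rank $a$. Then $H^i_c(X)(-a)\cong H^{i+2a}_c(X')$. So we may assume that $X$ is
affine.

Construct $R$ as in Section~\ref{config-section}, then $G_0$ and $\TT$ as in
Section~\ref{collinear-section}, and then $G$ as in
Section~\ref{triangle-section}. None of these depends on $d$. Let $\iota$ be the
composite
$$H^i_c(X)\to H^{i+m+3}_c(R)\to H^{i+4m+6}_c(I^\circ)
\overset{\phi}{\to}H^{i+4m+6+2M}(\PV^d(G))$$
of the maps in Propositions~\ref{config-prop}, \ref{collinear-prop} and
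\ref{triangle-prop}. Assertion (2) holds with
$$k=4m+2M+6,\qquad r=m+M+1.$$

By Proposition~\ref{triangle-prop}, $\psi\iota$ is the composite of the first two
maps with restriction to $S^\circ$. This is split injective by
Propositions~\ref{config-prop} and~\ref{collinear-prop}. So $\iota$ has a left
inverse, which proves (1). This left inverse factors through restriction to
$\SV(G)$, so (3) follows from \eqref{embeddings}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{complex-cor}]
Let $\Delta$ have $n$ vertices, and let $X\subset\Cc^n$ be the union of the
coordinate subspaces indexed by its faces. The map
$x\mapsto(|x_1|,\dots,|x_n|)$ is a proper retraction of $X$ onto the open cone
over $\Delta$. Hence $\tilde H^i(\Delta)$ is a direct summand of $H^{i+1}_c(X)$,
and so of $H^{i+k+1}(\PV^d(G))$, for all $i$. The universal coefficient theorem
gives the statement for homology, with $c=k+1$. For the last assertion, choose
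$\Delta$ so that $H_2(\Delta)$ is the given group.
\end{proof}

\begin{remark} \label{pure-remark}
The shift in degree cannot in general be absorbed by the Tate twist. The
Fulton--MacPherson compactification \cite{FM} maps birationally onto $\PV^d(G)$;
see \cite[Remark~3.5]{M1}. It is smooth and projective, and its cohomology is
spanned by algebraic classes. The top weight quotient of $H^j(\PV^d(G);\Qq)$,
namely $\mathrm{Gr}^W_j$, embeds in this cohomology
\cite[Proposition~8.2.5]{Del}. So does the rational intersection cohomology of
$\PV^d(G)$, by the decomposition theorem \cite{BBD}. Both therefore vanish in odd
degrees and are of Tate type. In this sense the expectation of \cite{M2} is
correct for the pure part of the rational cohomology. The classes in
Theorem~\ref{main-thm} lie in lower weights, since $k>2r$.
\end{remark}

\section{The Complete Graph on Four Vertices} \label{k4-section}

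The graphs constructed above are large. The smallest graph with
$\PV^2(G)\neq\PS^2(G)$ is $K_4$. A calculation sketched in \cite[\S5]{M2}
concludes that $\PV^2(K_4)$ has only even homology. That conclusion is incorrect.

\begin{proposition} \label{k4-prop}
Both $\SV(K_4)$ and $\PV^2(K_4)$ have nonzero rational homology in some odd
degree.
\end{proposition}

\begin{proof}
By \cite[\S5]{M1}, the variety $S=\SV(K_4)$ is the hypersurface in $(\Pp^1)^6$
where $K_{K_4}(\ell)\neq0$. Its equation has degree one in each variable, so its
complement is smooth and affine. By the Lefschetz theorem,
$H^4(S)\cong H^4((\Pp^1)^6)$. This group has rank $15$ and type $(2,2)$.

Project $S$ to the three directions of a triangle $T$. The fiber over $\ell$ is
the union of the surfaces $Q_p$ for nonzero $p\in K_T(\ell)$. We compute
Hodge--Deligne polynomials, writing $q$ for that of the affine line. In the
notation of the proof of Lemma~\ref{fiber-lemma}, the polynomial of $Q_p$ is
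$(1+q)^2$ plus $q$ times that of $Z$.

If the three directions are distinct, the fiber has polynomial $q^2+4q+1$. If
exactly two agree, then two points of $p$ coincide, and the polynomial is
$2q^2+3q+1$. If all three agree, then $\dim K_T(\ell)=2$. Since \eqref{trilinear}
is linear in $p$, the fiber is then all of $F$. The projection is Zariski locally
trivial over each of these strata, so the polynomial of $S$ is
\begin{multline*}
(q^3-q)(q^2+4q+1)+3q(q+1)(2q^2+3q+1)+(q+1)^4\\
=q^5+11q^4+19q^3+14q^2+6q+1.
\end{multline*}
The coefficient $14$ is the alternating sum over $j$ of the Hodge numbers
$h^{2,2}(H^j(S))$, and $j=4$ contributes $15$. So some odd $j$ contributes as
well.

Finally, let the circle act on $\Pp^2$ by scalar multiplication on an affine
chart centered at $x_0$. Then $S$ is a connected component of the fixed locus in
$\PV^2(K_4)$. For a circle action, the sum of the odd rational Betti numbers of
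the fixed locus is at most that of the whole space \cite[Chapter~VII]{Bre}. Hence
$\PV^2(K_4)$ also has odd rational homology.
\end{proof}

\section{Some Open Problems}

1. Which picture varieties have only even homology? In the plane, this holds for
rigidity-independent graphs by \cite{M1,M2}, and it fails for $K_4$. Does it fail
for every rigidity-dependent graph?

2. By Remark~\ref{pure-remark}, the intersection cohomology of $\PV^d(G)$ is even
and of Tate type. Do its Betti numbers have a combinatorial formula? This seems
to be the natural form of Martin's problem in the light of
Theorem~\ref{main-thm}.

3. Our construction uses many vertices with the same three neighbors. Does
universality persist for graphs of bounded degree, for planar graphs, or for
rigidity circuits, whose planar slope varieties are hypersurfaces?

\begin{thebibliography}{99}

\bibitem{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux
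pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{BB} P.~Belkale and P.~Brosnan, \emph{Matroids, motives, and a conjecture
of Kontsevich}, Duke Math. J. \textbf{116} (2003), 147--188.

\bibitem{Bre} G.~E. Bredon, \emph{Introduction to compact transformation groups},
Academic Press, 1972.

\bibitem{Del} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES
\textbf{44} (1974), 5--77.

\bibitem{Dow} T.~A. Dowling, \emph{A class of geometric lattices based on finite
groups}, J. Combin. Theory Ser. B \textbf{14} (1973), 61--86.

\bibitem{Enk} T.~Enkosky, \emph{Counting points of slope varieties over finite
fields}, arXiv:1010.1930.

\bibitem{EM} T.~Enkosky and J.~L. Martin, \emph{Graph varieties in high
dimension}, arXiv:1006.5864.

\bibitem{FM} W.~Fulton and R.~MacPherson, \emph{A compactification of
configuration spaces}, Ann. of Math. \textbf{139} (1994), 183--225.

\bibitem{Jou} J.-P. Jouanolou, \emph{Une suite exacte de Mayer--Vietoris en
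$K$-th\'eorie alg\'ebrique}, Lecture Notes in Math. \textbf{341}, Springer, 1973,
293--316.

\bibitem{LV} S.~H. Lee and R.~Vakil, \emph{Mn\"ev--Sturmfels universality for
schemes}, arXiv:1202.3934.

\bibitem{Mag} P.~Magyar, \emph{A Borel--Weil construction for Schur modules},
arXiv:alg-geom/9411014.

\bibitem{M1} J.~L. Martin, \emph{Geometry of graph varieties}, Trans. Amer. Math.
Soc. \textbf{355} (2003), 4151--4169.

\bibitem{M2} J.~L. Martin, \emph{On the topology of graph picture spaces},
arXiv:math/0307405.

\bibitem{M3} J.~L. Martin, \emph{The slopes determined by $n$ points in the
plane}, Duke Math. J. \textbf{131} (2006), 119--165.

\bibitem{Mnev} N.~E. Mn\"ev, \emph{The universality theorems on the
classification problem of configuration varieties and convex polytopes
varieties}, Lecture Notes in Math. \textbf{1346}, Springer, 1988, 527--543.

\bibitem{PS} C.~Peters and J.~Steenbrink, \emph{Mixed Hodge structures},
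Springer, 2008.

\bibitem{Saito} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci.
\textbf{26} (1990), 221--333.

\end{thebibliography}

\end{document}
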